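\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{deflem}[thm]{Definition and Lemma}
\newtheorem{question}[thm]{Question}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\qedd}{\hfill$\square$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\s}{\underline{s}}
\newcommand{\ts}{t_{\s}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal{I}}
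\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Escaping Parameters of Exponential Maps]{Topology of escaping parameters\\ and rigidity of exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the natural bijection from Rempe's model space to the set of escaping parameters in the family $\Ek(z)=\exp(z)+\kappa$ is a homeomorphism. It extends continuously to every endpoint of the model whose external address is not $O(n^2\log n)$. The corresponding parameter rays land, and their landing points have trivial fibers. No assumption on recurrence or renormalization is needed.

It follows that the bifurcation locus is a pinched Cantor bouquet if and only if all fibers are trivial. We also prove the escaping set rigidity conjecture for a residual subset of the bifurcation locus. The main tool is an a priori estimate, with absolute constants, that compares the size of the singular orbit with the size predicted by its combinatorics.
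\end{abstract}

\maketitle

\section{Introduction}

For quadratic polynomials, the B\"ottcher coordinate of the critical value maps the set of escaping parameters conformally onto the exterior of the unit disk \cite{DH}. The Mandelbrot set is locally connected exactly if the inverse of this map extends continuously to the unit circle.

For the exponential maps $\Ek(z)=\exp(z)+\kappa$, the set
\[ \I:=\{\kappa\in\C:\Ek^n(\kappa)\to\infty\} \]
is a dense subset of the bifurcation locus $\B$. The role of the exterior of the disk is played by a model space $X$ due to Rempe \cite{R1}. Its points are pairs $(\s,t)$, where the \emph{external address} $\s$ is a sequence of integers and $t\geq\ts$ is a real \emph{potential}. The space $X$ is homeomorphic to the escaping set of $E_{-2}$. Its closure $\Xb$, obtained by adding the missing endpoints $(\s,\ts)$, is a Cantor bouquet. F\"orster, Rempe and Schleicher \cite{FS,FRS} showed that the position of the singular value defines a bijection $\G:X\to\I$. The curves $G_{\s}=\{\G(\s,t):t>\ts\}$ are the \emph{parameter rays}.

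Rempe proved that $\G$ is a homeomorphism on certain subsets of $X$, on which escape is uniform \cite[Section 11]{R1}. He asked whether $\G$ itself is a homeomorphism, and whether it extends to a continuous surjection $\Xb\to\B$, so that $\B$ is a \emph{pinched Cantor bouquet} \cite[Question 12.6]{R1}. In the dynamical plane the corresponding statements are false, already for postsingularly finite maps \cite[Section 2]{R1}. We show that the first one is true in parameter space.

\begin{thm}[Topology of Escaping Parameters]\label{thm:homeo}
The map $\G:X\to\I$ is a homeomorphism.
\end{thm}

To study the second question, define the \emph{impression} $\Imp(x)$ of $x\in\Xb$ to be the set of all limits of sequences $\G(x_k)$ with $x_k\in X$ and $x_k\to x$. Let us call an address $\s$ \emph{moderate} if $|s_n|=O(n^2\log n)$, and \emph{steep} otherwise. (The addresses that occur in $\Xb$ may grow like iterated exponentials.)

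\begin{thm}[Impressions]\label{thm:impressions}
Every impression is a nonempty compact connected subset of $\C$, and $\B$ is the union of all impressions. If $x\in X$, or if the address of $x$ is steep, then $\Imp(x)$ is a single point, which belongs to no other impression.

In particular, every parameter ray with a steep address lands, and no parameter ray accumulates on an escaping parameter other than its own endpoint.
\end{thm}

The exponential analog of local connectivity was formulated by Rempe and Schleicher \cite{RS2}. A \emph{separation line} is a Jordan arc that tends to $\infty$ in both directions and consists of attracting parameters and finitely many parabolic ones. Suppose that $\kappa$ is not on a parameter ray. Its \emph{fiber} consists of the parameters, not on parameter rays, which no separation line separates from $\kappa$. They conjectured that every fiber is \emph{trivial}, i.e.\ a single point. Benini proved this for Misiurewicz parameters \cite{B1} and obtained rigidity results for non-recurrent maps \cite{B2}. The following theorem requires no control of recurrence.

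\begin{thm}[Rigidity]\label{thm:rigidity}
Suppose that $|\Ek^n(\kappa)|$ is not $O(n^2\log n)$. Then either $\kappa$ lies on a parameter ray, or $\kappa$ is the landing point of exactly one parameter ray and its fiber is trivial.
\end{thm}

It was left open in \cite{RS2} whether triviality of fibers would imply the landing of all parameter rays. We can now identify the different conjectures.

\begin{cor}[Pinched Cantor Bouquet]\label{cor:equivalence}
All fibers are trivial if and only if $\G$ extends to a continuous surjection $\Xb\to\B$. In that case all parameter rays land.
\end{cor}

The escaping set rigidity conjecture \cite[Conjecture 8.8]{R1} states that a map whose singular value lies in the Julia set is determined by its topological dynamics on the escaping set $I(\Ek)$. In \cite{R1} this is proved when one map is Misiurewicz or escaping and the other is Misiurewicz, escaping, attracting or parabolic. We obtain it for a generic map, with no assumption on the second one.

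\begin{thm}[Escaping Set Rigidity]\label{thm:escrigidity}
Suppose that $\limsup\frac1n\log|E_{\kappa_1}^n(\kappa_1)|>0$. If $E_{\kappa_1}$ and $E_{\kappa_2}$ are conjugate on their escaping sets by a conjugacy that preserves the vertical order of rays, then $\kappa_2-\kappa_1\in2\pi i\Z$.
\end{thm}

The hypothesis holds on a residual subset of $\B$. Indeed, for each $k$, the condition that $|\Ek^n(\kappa)|>e^n$ for some $n\geq k$ is open and holds on all parameter rays. We do not prove either conjecture in full: the impressions of non-escaping endpoints with moderate addresses are shown to be continua, but not to be points.

All of these results rest on Theorem \ref{thm:growth}. It says that the first $n$ points of the singular orbit of $\G(x)$, and of the model orbit of $x$, have the same maximal size, up to a factor of $10$ and an error $O(n^2\log n)$. To prove it, we observe that when the singular orbit reaches a new maximal height, the return map near that point is close to an exponential map. The real period-doubling path of this return map is a barrier that no parameter ray can cross, and we locate these barriers by a distortion estimate. The idea of confining parameter rays between bifurcating hyperbolic components comes from the Squeezing Lemma of \cite{RS1}, of which Theorem \ref{thm:growth} can be viewed as a two-sided quantitative version. The winding of iterated preimages of a curve has also been estimated, by different means, by Bogdanov \cite{Bo}.

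\subsection*{Organization of the article}
Section \ref{sec:model} recalls the model. The barriers are constructed in Section \ref{sec:barriers} and located in Section \ref{sec:records}, and Section \ref{sec:growth} deduces the a priori estimate. Steep and moderate addresses are treated in Sections \ref{sec:steep} and \ref{sec:moderate}, which together prove the first four results above. Theorem \ref{thm:escrigidity} is proved in Section \ref{sec:escrigidity}.

\subsection*{Remarks on notation}
We write $z_j=z_j(\kappa):=\Ek^j(\kappa)$ and
\[ M_n:=\max_{j\leq n}|z_j|,\qquad y_n:=\max_{j\leq n}|\im z_j|,\qquad \omega_n:=(n+2)^2\log(n+2). \]
Note that $\omega_{n+1}\leq4\omega_n$. The singular values of $\Ek^n$ are $z_0,\dots,z_{n-1}$. We set $F(t):=e^t-1$ and $L_k(w):=\Log(w-\kappa)+2\pi ik$. Addresses are indexed from $0$, and $\sigma$ is the shift. The letter $C$ denotes absolute constants whose value may change.

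Complex conjugation replaces $\s$ by $-\s$. Hence statements about large positive imaginary parts have mirror images, which we use without comment. We often need the following form of Koebe's theorem: if $\phi$ is univalent on a simply connected domain and omits $p$, then $\log(\phi-p)$ is $2$-Lipschitz from the hyperbolic to the euclidean metric. Results quoted from the literature end with $\square$.

\section{Rays and the Model Space}\label{sec:model}

Let $\F(\s,t):=(\sigma(\s),F(t)-2\pi|s_1|)$. For $x=(\s,t)$, let $T_j$ be the second coordinate of $\F^j(x)$, and put
\[ Z_j:=T_j+2\pi is_j,\qquad N_n:=\max_{j\leq n}|Z_j|,\qquad m_n:=2\pi\max_{j\leq n}|s_j|. \]
Then $\Xb=\{x:T_j\geq0\text{ for all }j\}$ and $X=\{x\in\Xb:T_j\to\infty\}$, with the product topology. We recall some facts from \cite[Section 3 and Lemma 7.1]{R1}. The points of $\Xb$ with address $\s$ are those with $t\geq\ts$, they lie in $X$ if $t>\ts$, and $\F(\s,\ts)=(\sigma(\s),t_{\sigma(\s)})$. Moreover,
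\begin{gather}
F(T_j)/\sqrt2\leq|Z_{j+1}|\leq F(T_j),\label{eqn:size}\\
\ts^*\leq\ts\leq\ts^*+1,\quad\text{where }\ts^*:=\sup_{k\geq1}F^{-k}(2\pi|s_k|).\label{eqn:tstar}
\end{gather}
By (\ref{eqn:size}), the sets $\{x\in\Xb:N_0\leq R\}$ are compact. If $t'>t\geq\ts$, then $T_j(\s,t')-T_j(\s,t)\geq F^j(t'-t)$, and therefore
\begin{equation}\label{eqn:potentials}
N_n(\s,t')/\bigl(N_n(\s,t)+\omega_n\bigr)\to\infty.
\end{equation}

\begin{prop}[Dynamic Rays {\cite[4.1--4.3]{R1}}]\label{prop:dynrays}
For $K\geq13$, let $Q:=\max\{\log(4(K+\pi+3)),\pi+2\}$ and $Y:=\{x\in\Xb:T_j\geq Q\text{ for all }j\}$. For $|\kappa|\leq K$ there is a continuous injection $\g^\kappa:Y\to\C$, holomorphic in $\kappa$, such that
\[ \g^\kappa(x)=L_{s_0}\bigl(\g^\kappa(\F(x))\bigr)\quad\text{and}\quad|\re\g^\kappa(x)-T_0|\leq2. \]
Its image contains every point whose orbit stays in $\{\re z\geq Q+1\}$.\qedd
\end{prop}

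For general $x\in X$, one chooses $n$ with $\F^n(x)\in Y$. The point $\g^\kappa(x)$ is then defined by lifting the ray from $\infty$ to $\g^\kappa(\F^n(x))$ under $\Ek^n$, starting with the branch $L_{s_0}\circ\dots\circ L_{s_{n-1}}$, provided that this lift exists. If $\kappa\notin\I$, this gives a bijection $\g^\kappa:X\to I(\Ek)$.

\begin{prop}[Parameter Rays \cite{FS,FRS}]
For every $x\in X$ there is a unique $\kappa=\G(x)$ with $\g^\kappa(x)=\kappa$. The map $\G:X\to\I$ is bijective, and continuous in $t$ for fixed $\s$.\qedd
\end{prop}

We also use that $\overline\I=\B$; see \cite{RS2}. For $\kappa=\G(x)$ and all large $j$,
\begin{equation}\label{eqn:tail}
|z_j-Z_j|<6\quad\text{and}\quad z_j=L_{s_j}(z_{j+1}).
\end{equation}
If $\s$ is fixed and $t$ is large, this holds for all $j\geq0$. Indeed, $x\in Y$ for $K=|Z_0|+13$, and $\kappa\mapsto\g^\kappa(x)$ has a fixed point in the disk $D(Z_0,6)$. In particular, $\im z_j\to2\pi s_j$ as $t\to\infty$.

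\section{Curves of Attracting Parameters}\label{sec:barriers}

We need two ways to recognize attracting parameters. The first is classical; compare \cite{BR,S}. Put $b_m:=\sum_{j<m}\max(\re z_j,0)$, and say that $\kappa$ is \emph{trapped at time $m$} if $\re z_m\leq-b_m-m-2$.

\begin{lem}[Trapped Orbits]\label{lem:trap}
If $\kappa$ is trapped at time $m$, then $\Ek^{m+1}$ maps a disk $D$ centered at $\kappa$ compactly into itself, and $\Ek^j(D)\subset D(z_j,1)$ for $j\leq m$. In particular, $\kappa$ is attracting.
\end{lem}
\begin{proof}
Let $D$ have radius $\delta:=e^{-b_m-m}$. By induction, $\Ek^j(D)\subset D(z_j,\delta e^{b_j+j})$ for $j\leq m$. Hence $\Ek^{m+1}(D)\subset D(\kappa,e^{\re z_m+1})\subset D(\kappa,\delta/e)$.
\end{proof}

For $j<n$ we have $\re z_j=\log|z_{j+1}-\kappa|\leq\log(2M_n)$. So if $\kappa$ is not trapped at time $n$, then
\begin{equation}\label{eqn:untrapped}
\re z_n>-n\log^+(2M_n)-n-2.
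\end{equation}

The second way is a perturbation of the real family $\zeta\mapsto-ue^\zeta$, $u>0$. This map has a fixed point $p<0$, with multiplier $\mu=p$ and $u=-pe^{-p}$, which is attracting for $u<e$ and parabolic for $u=e$. For $u>e$ it has the attracting cycle $-ve^{\pm v}/\sinh v$ with multiplier $\nu$, where $v>0$ and
\[ u=\frac{v}{\sinh v}e^{v\coth v},\qquad\nu=\Bigl(\frac v{\sinh v}\Bigr)^2. \]
As functions of $u$, the multipliers satisfy $\mu'(e)=-1/(2e)$ and $\nu'(e)=-2/e$. These maps are conjugate to the $\Ek$ with $\im\kappa\in\pi+2\pi\Z$. Parameter rays cannot meet those lines, so
\begin{equation}\label{eqn:first}
|\im\G(\s,t)-2\pi s_0|<\pi.
\end{equation}

\begin{lem}[Period Doubling]\label{lem:doubling}
There is an absolute constant $d\geq40$ with the following property. Let $\phi$ be univalent on $\Lambda:=\{\re\zeta<d,\ |\im\zeta|<d\}$, with $\phi(0)=0$ and $\phi'(0)=1$, and set
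\[ f_u(\zeta):=\phi^{-1}\bigl(\phi(-u)e^\zeta\bigr) \]
where this is defined. Then there is a simple arc $u_\phi:[0,\infty)\to\C$ such that $f_{u_\phi(\tau)}$ has an attracting cycle for $0<\tau\neq e$, and a fixed point of multiplier $-1$ for $\tau=e$.

We have $|u_\phi(\tau)-\tau|\leq1/10$, and $u_\phi(\tau)=\tau$ for $\tau\notin[2,3]$. The arc varies continuously with $\phi$, and holomorphically in holomorphic families.
\end{lem}
\begin{proof}
By Koebe's theorem, $|\phi^{-1}(w)|\leq4|w|$ for $|w|<1/4$, and $|\phi''/\phi'|\leq1/10$ on the negative axis. If $\tau$ is small, then $f_\tau$ maps the unit disk into $D(0,8e\tau)$.

Now let $\tau$ be large, $B:=10e^{\tau/10}$ and $r:=1/(3B^2)$. Then $|\phi(-\tau)|\leq B$, and $\phi(D(-\tau,1))$ contains $D(\phi(-\tau),1/B)$. So $f_\tau$ maps $D(0,r)$ into $D(-\tau,1)$, and maps the latter disk into $D(0,4Be^{1-\tau})\subset D(0,r/2)$. Thus $f_\tau$ has an attracting cycle for all $\tau$ outside a compact interval $J\subset(0,\infty)$ that is independent of $\phi$ and $d$.

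As $d\to\infty$, the maps $\phi$ converge to the identity, uniformly on compact sets and over all choices of $\phi$. Hence $f_u(\zeta)\to-ue^\zeta$. For the limit map with $u=e$, the point $-1$ is a simple zero of $f_u-\id$ and a triple zero of $f_u^2-\id$. For $u$ near $e$, let $\mu_\phi(u)$ be the multiplier of the fixed point near $-1$, and let $\nu_\phi(u)$ be the product of the values of $f_u'$ at the two zeros of $(f_u^2-\id)/(f_u-\id)$ near $-1$. These functions are holomorphic and converge to $\mu$ and $\nu$. So there is a unique $u_*$ near $e$ with $\mu_\phi(u_*)=-1$. It satisfies $\nu_\phi(u_*)=1$ and tends to $e$ as $d\to\infty$.

Fix $\eta<1/4$ so small that $\mu'/\mu>0>\nu'/\nu$ on $[e-\eta,e+\eta]$, and define
\[ u_\phi(\tau):=\tau+(u_*-e)\max(0,1-|\tau-e|/\eta). \]
If $d$ is large, then along this arc $|\mu_\phi|$ increases to $1$ on $[e-\eta,e]$, and $|\nu_\phi|$ decreases from $1$ on $[e,e+\eta]$. On the rest of $J$, the attracting cycles of the limit maps persist.
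\end{proof}

The constant $d$ is fixed from now on. Let $n\geq1$, and suppose that the branch $\psi$ of $\Ek^{-n}$ with $\psi(z_n)=\kappa$ extends to $z_n+\Lambda$. Apply the lemma to $\phi(\zeta):=(\psi(z_n+\zeta)-\kappa)/\psi'(z_n)$, and set
\[ \zeta_0(\tau):=\psi\bigl(z_n-u_\phi(\tau)\bigr),\qquad\zeta_j(\tau):=\Ek^j(\zeta_0(\tau)). \]
Then $\zeta_0$ is a simple arc starting at $\kappa$. Since $\zeta_n(\tau)\to\infty$, we have $\re\zeta_0(\tau)\to+\infty$. Its preimages are the disjoint simple curves
\[ \beta_k(\tau):=\log(\zeta_0(\tau)-\kappa)+2\pi ik\qquad(\tau>0), \]
where the logarithm is the principal one for large $\tau$. Along each of them the real part runs from $-\infty$ to $+\infty$, so each has an upper and a lower side. We use them as one uses the preimages of a ray landing at the singular value to define itineraries \cite{SZ}.

\begin{deflem}[The Index]\label{lem:index}
If $z_n=\beta_k(\tau)$, then $\kappa$ is attracting for $\tau\neq e$ and parabolic for $\tau=e$. So if $\kappa$ is neither attracting nor parabolic, then $z_n$ lies strictly between $\beta_k$ and $\beta_{k+1}$ for a unique $k$, called the \emph{index} of $\kappa$ at time $n$. It satisfies
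\begin{equation}\label{eqn:index}
|\im z_n-2\pi k|\leq2\pi+\sup\{|\im\beta_0(\tau)|:\re\beta_0(\tau)=\re z_n\},
\end{equation}
and it is locally constant among such parameters wherever $\psi$ depends continuously on $\kappa$.
\end{deflem}
\begin{proof}
If $z_n=\beta_k(\tau)$ and $u=u_\phi(\tau)$, then $\psi'(z_n)\phi(-u)=e^{z_n}$. Hence $\psi(z_n+f_u(\zeta))=\Ek(z_n+\zeta)$, which gives $\Ek^{n+1}(z_n+\zeta)=z_n+f_u(\zeta)$. This proves the first claim.

The side of $\beta_k$ on which $z_n$ lies is determined by the algebraic intersection number of $\beta_k$ with either vertical half-line from $z_n$. This gives (\ref{eqn:index}). It also gives local constancy, because $\re\beta_0$ tends to $-\infty$ and $+\infty$ at the two ends locally uniformly in $\kappa$.
\end{proof}

\section{Records of the Singular Orbit}\label{sec:records}

\begin{defn}[Records]
We say that $\kappa$ has a \emph{record} at time $n\geq1$ if $\im z_n>y_{n-1}+d$. In this case the branch $\psi$ of $\Ek^{-n}$ with $\psi(z_n)=\kappa$ is defined on $H:=\{\im w>y_{n-1}\}\supset z_n+\Lambda$. Near $\infty$ it has the form $L_{a_0}\circ\dots\circ L_{a_{n-1}}$, and we call $a_0\dots a_{n-1}$ the \emph{address of the record}.
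\end{defn}

Having a record at time $n$ is an open condition. The branch $\psi$ depends continuously on $\kappa$, so the address is locally constant. By Lemma \ref{lem:trap}, such a parameter is not trapped before time $n$. We write $\psi_j:=\Ek^j\circ\psi$.

To bound the winding of the curves $\zeta_j$, we pull back one step at a time, always from a half-plane without singular values. Given $R\geq10$, an \emph{$R$-strip} is a set of the form $\{\re w\geq\log3R,\ |\im w-b|\leq\pi\}$.

\begin{lem}[Pullbacks of Strips]\label{lem:strips}
Suppose that $M_k\leq R$. Then every branch $\chi$ of $\Ek^{-k}$ is defined on $\{\re w>\log2R\}$, and maps each $R$-strip $S$ to within distance $Ck\log R$ of some $R$-strip.
\end{lem}
\begin{proof}
The half-plane contains none of $z_0,\dots,z_{k-1}$. We use induction on $k$, the case $k=0$ being trivial. For $k\geq1$, the map $\Ek\circ\chi$ is univalent and omits $\kappa$, so $\chi$ is $2$-Lipschitz with respect to the hyperbolic metric of the half-plane. Every point of $S$ has hyperbolic distance at most $C\log R$ from $S':=S\cap\{\re w\geq4R\}$. On $S'$ we have $\chi=\widetilde\chi\circ L_a$, for some integer $a$ and some branch $\widetilde\chi$ of $\Ek^{-(k-1)}$. Since $L_a(S')$ lies in an $R$-strip, the induction hypothesis applies.
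\end{proof}

We also need a head-start inequality in the spirit of \cite{RRRS}. If $\re(\Ek(\zeta)-\kappa)\geq\max\bigl(4,\frac12|\Ek(\zeta)-\kappa|\bigr)$, then
\begin{equation}\label{eqn:headstart}
\re\Ek(\zeta')\geq\re\Ek(\zeta)-1\quad\Longrightarrow\quad\re\zeta'\geq\re\zeta-1,
\end{equation}
because $|\Ek(\zeta')-\kappa|\geq\frac38|\Ek(\zeta)-\kappa|$.

\begin{prop}[Winding at a Record]\label{prop:winding}
There is an absolute constant $C_1$ such that
\[ \eps_n(y):=C_1n\log(y+n+2)\geq d \]
has the following property. Suppose that $\kappa$ has a record at time $n$ with address $a_0\dots a_{n-1}$, and that $y_n\leq2y$. Suppose also that $\kappa$ is not attracting, or that $\re z_n\geq-y_n$. Then:
\begin{enumerate}
\item[(a)] $|\im z_j-2\pi a_j|\leq\eps_n(y)$ for $j<n$.
\item[(b)] $|\im\beta_0(\tau)|\leq\eps_n(y)-2\pi$ whenever $\re\beta_0(\tau)\geq\re z_n-2y_n$.
\item[(c)] $M_n\leq\max\bigl(|z_n|,C_1(y+n+2)^2\bigr)$. If $|\kappa|>C_1(y+n+2)^2$, then $z_j=L_{a_j}(z_{j+1})$ and $\re(z_{j+1}-\kappa)\geq4$ for all $j<n$.
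\end{enumerate}
\end{prop}

It is essential that the bounds in (a) and (b) do not involve the real parts of the $z_j$, since these are unbounded along a parameter ray.

\begin{proof}
Let $\rho:=A(y_n+n+2)^2$, where $A$ is a large absolute constant, and let $R:=\max(M_n,\rho)$.

\emph{Step 1: bounds in terms of $R$.} The map $\psi_{n-1}$ sends $H':=\{w\in H:|w|\geq4R\}$ into an $R$-strip. By Lemma \ref{lem:strips}, $\psi_j(H')$ lies within $Cn\log R$ of an $R$-strip for each $j<n$, and it contains points with $|\im w-2\pi a_j|\leq\pi$. Every point $\zeta_n(\tau)$ has hyperbolic distance at most $C\log R$ from $H'$ in $H$, and $\psi_j$ is $2$-Lipschitz. Hence
\begin{equation}\label{eqn:crude}
|\im\zeta_j(\tau)-2\pi a_j|\leq Cn\log R\quad\text{and}\quad\re\zeta_j(\tau)\geq-Cn\log R
\end{equation}
for $j<n$ and $\tau\geq0$. Note that $\zeta_j(0)=z_j$.

We also have $|\im\beta_0|\leq Cn\log R$. On the final interval where $\zeta_n(\tau)\in H'$, this follows from Lemma \ref{lem:strips} with $k=n$. The remaining points $\zeta_n(\tau)$ with $\tau\geq1$ form a set of hyperbolic diameter at most $C\log R$ in the quadrant $\{w\in H:\re w<\re z_n\}$, where $\psi$ omits $\kappa$. For $\tau\leq1$, the oscillation of $\im\beta_0$ is bounded by the distortion theorem. This proves the proposition if $M_n\leq5\rho$.

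\emph{Step 2: the orbit when $M_n>5\rho$.} Suppose that $j\leq n$ and $|z_j|=M_j\geq\rho$. Then $|\re z_j|\geq0.9|z_j|$, and $\re z_j$ is positive by (\ref{eqn:untrapped}) or, for $j=n$, by our hypothesis. So $|z_{j+1}|\geq e^{|z_j|/2}$, and the same argument applies to $j+1$ if $j<n$. In particular, $|z_n|=M_n=R$.

Let $l$ be the first index with $|z_l|>5\rho$. If $l\geq1$, then $R':=\max(M_{l-1},\rho)$ satisfies $R'\leq5\rho$ and $|z_l|\geq5R'$. Thus $|z_j|\geq5|\kappa|$ for $\max(l,1)\leq j\leq n$. Let $w\in z_n+[0,\infty)$. By (\ref{eqn:headstart}), we have $\re\psi_j(w)\geq\re z_j-1$ for $l\leq j\leq n$. It follows that
\[ \psi_j(w)=L_{a_j}(\psi_{j+1}(w))\qquad\text{for }\max(l-1,0)\leq j<n. \]
This gives (c), and also (a) for these $j$. If $l\geq1$, then $\psi_{l-1}$ maps the half-line into an $R'$-strip, so Lemma \ref{lem:strips} gives (a) for $j<l-1$.

\emph{Step 3: the curve $\beta_0$ when $M_n>5\rho$.} Let $\tau$ be as in (b), so that $\re\beta_0(\tau)\geq R/2$. By (\ref{eqn:crude}) and the choice of $A$, we have $|\im\zeta_j(\tau)|\leq R$ and $\re\zeta_j(\tau)\geq-R$ for $j<n$. By induction, $|\zeta_j(\tau)-\kappa|\geq e^{R/2}$ for $j\leq n$, and $\re(\zeta_j(\tau)-\kappa)\geq\frac12|\zeta_j(\tau)-\kappa|$ for $j<n$.

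The point $\zeta_n(\tau)$ lies to the left of $\kappa$, so $|\zeta_n-\kappa|$, and with it $\re\zeta_{n-1}$, increases on $[\tau,\infty)$. By (\ref{eqn:headstart}), $\re\zeta_0(\tau')\geq\re\zeta_0(\tau)-1>\re\kappa$ for all $\tau'\geq\tau$. Hence $|\im\beta_0(\tau)|<\pi/2$.
\end{proof}

\section{Growth of Singular Orbits}\label{sec:growth}

\begin{lem}[Persistence of Records]\label{lem:persistence}
Let $J$ be a connected set that contains no attracting or parabolic parameters. Suppose that $\kappa_0\in J$ satisfies $y:=\im z_n(\kappa_0)>y_{n-1}(\kappa_0)+6\eps_n(y)$. Then every $\kappa\in\overline J$ has a record at time $n$ with the same address as $\kappa_0$, and
\[ |\im z_j(\kappa)-\im z_j(\kappa_0)|\leq2\eps_n(y)\qquad(j\leq n). \]
\end{lem}
\begin{proof}
Let $J'$ consist of those $\kappa\in J$ that satisfy $y_n<2y$ and have a record at time $n$ with the same address and index as $\kappa_0$. Then $J'$ is open in $J$. By Proposition \ref{prop:winding} and (\ref{eqn:index}), the stated inequalities hold on $J'$, and hence on $\overline{J'}$. They imply that $\im z_n>y_{n-1}+d$ and $y_n<2y$. Since address and index are locally constant, $J'$ is also closed in $J$, and the lemma follows.
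\end{proof}

\begin{cor}[Records and Addresses]\label{cor:records}
Let $\kappa\in\Imp(\s,t)\cap\C$ and $n\geq1$. Suppose that
\[ y:=2\pi s_n>m_{n-1}+6\eps_n(y)\qquad\text{or}\qquad y:=\im z_n>y_{n-1}+6\eps_n(y). \]
Then $\kappa$ has a record at time $n$ with address $s_0\dots s_{n-1}$, and $|\im z_j-2\pi s_j|\leq2\eps_n(y)$ for $j\leq n$.
\end{cor}
\begin{proof}
If $\kappa=\G(\s,t)$, apply the lemma to the part of the ray from $\kappa$ to $\infty$. In the first case let $\kappa_0$ tend to $\infty$ along the ray, and in the second take $\kappa_0=\kappa$. At the far end of the ray, $\im z_j\to2\pi s_j$, and the address of the record is $s_0\dots s_{n-1}$ by (\ref{eqn:tail}) and Proposition \ref{prop:winding}(c). The general case follows by taking limits.
\end{proof}

Now let $\kappa=\G(\s,t)$ and $\eps:=\eps_n(\max(y_n,m_n))$. If $y_n-y_{n-1}$ or $m_n-m_{n-1}$ exceeds $6\eps$, then $|y_n-m_n|\leq2\eps$ by the corollary. Otherwise $|y_n-m_n|\leq|y_{n-1}-m_{n-1}|+6\eps$. Starting from (\ref{eqn:first}), induction gives $|y_n-m_n|\leq\pi+6n\eps$. So there is an absolute constant $c\geq100$ with
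\begin{equation}\label{eqn:heights}
y_n\leq2m_n+c\,\omega_n\quad\text{and}\quad m_n\leq2y_n+c\,\omega_n.
\end{equation}
It remains to compare real parts. The point is that any large discrepancy would grow forever.

\begin{lem}[Runaway Orbits]\label{lem:runaway}
Suppose that $\kappa$ is not attracting, and let $(B_n)$ be increasing, with $B_n\geq\max(y_n/2,c\,\omega_n)$ and $B_{n+1}\leq e^{B_n}$. If $M_n\geq10B_n$ for some $n$, then $|z_j|\geq10B_j$ for all $j\geq n$.
\end{lem}
\begin{proof}
We may take $n$ minimal, so that $|z_n|=M_n$. Then $|\re z_n|\geq0.8M_n$, and $\re z_n>0$ by (\ref{eqn:untrapped}). Hence $|z_{n+1}|=M_{n+1}\geq e^{0.7M_n}\geq10B_{n+1}$, and we continue by induction.
\end{proof}

\begin{thm}[Growth of Singular Orbits]\label{thm:growth}
All impressions are nonempty compact subsets of $\C$, and their union is $\B$. If $\kappa\in\Imp(x)$, then for all $n\geq0$ we have (\ref{eqn:heights}) and
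\begin{equation}\label{eqn:growth}
M_n\leq10(N_n+c\,\omega_n),\qquad N_n\leq10(M_n+c\,\omega_n).
\end{equation}
Distinct points of $\Xb$ with the same address have disjoint impressions.
\end{thm}
\begin{proof}
First let $\kappa=\G(x)$. If the first inequality failed, then Lemma \ref{lem:runaway} with $B_n:=N_n+c\,\omega_n$ would contradict (\ref{eqn:tail}). For the second, put $A_n:=M_n+c\,\omega_n$, so that $A_{n+1}\leq e^{A_n}$ and $m_n\leq2A_n$. If $n$ is minimal with $N_n\geq10A_n$, then $|Z_n|=N_n$ and $T_n\geq0.8N_n$. By (\ref{eqn:size}), $|Z_{n+1}|=N_{n+1}\geq10A_{n+1}$. Continuing, we again contradict (\ref{eqn:tail}).

The case $n=0$ shows that a sequence $(x_k)$ in $X$ is relatively compact in $\Xb$ if and only if $(\G(x_k))$ is bounded. Since $X$ is dense in $\Xb$ and $\I$ is dense in $\B$, the first claim follows. The inequalities pass to limits, and the last claim follows from them and (\ref{eqn:potentials}).
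\end{proof}

\section{Rigidity at Steep Addresses}\label{sec:steep}

Let $\s$ be a steep address occurring in $\Xb$. There are infinitely many $n$ at which $m_n/\omega_n$ exceeds all its previous values, and by symmetry we may assume that $s_n>0$ for infinitely many of them. In this section, $n$ is large and runs through that sequence. Put
\[ m:=m_n=2\pi s_n,\qquad h:=m_n-m_{n-1},\qquad\eps:=\eps_n(m). \]
Then $m/\omega_n\to\infty$ and $h\geq m(1-\omega_{n-1}/\omega_n)\geq m/(n+2)$. Hence
\begin{equation}\label{eqn:gap}
\eps/h\to0.
\end{equation}
Let $\Pi:=\{w:\re w>-h/2,\ |\im w-m|<h/2\}$. Let $V_n$ be the open set of parameters that have a record at time $n$ with address $s_0\dots s_{n-1}$ and satisfy $z_n\in\Pi$.

\begin{lem}[A Chart in Parameter Space]\label{lem:chart}
The map $z_n:V_n\to\Pi$ is a conformal isomorphism. If $\Imp(x)$ meets $V_n$, then the address of $x$ begins with $s_0\dots s_{n-1}$. Conversely, if this address begins with $s_0\dots s_n$, then $\Imp(x)\subset V_n$ and $|z_n-Z_n|\leq C\eps$ on $\Imp(x)$.
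\end{lem}
\begin{proof}
Proposition \ref{prop:winding} applies throughout $V_n$ with $y=m$. By (a), $\im z_n-y_{n-1}\geq h/2-\eps$ on $V_n$. With Corollary \ref{cor:records}, this gives the second claim. It also shows that $V_n$ is closed in $z_n^{-1}(\Pi)$. So by (c) the map $z_n:V_n\to\Pi$ is proper. The set $V_n$ is nonempty, as it contains the far end of $G_{\s}$.

Suppose that $\kappa,\tilde\kappa\in V_n$ have the same image $w$, where $|w|$ is very large. Then $|\kappa|$ and $|\tilde\kappa|$ are large, and (c) gives
\[ |z_j-\tilde z_j|\leq\tfrac14\bigl(|z_{j+1}-\tilde z_{j+1}|+|\kappa-\tilde\kappa|\bigr)\qquad(j<n). \]
Hence $|\kappa-\tilde\kappa|\leq\frac13|\kappa-\tilde\kappa|$, and the degree is one.

Finally, let the address of $x$ begin with $s_0\dots s_n$, and let $\kappa\in\Imp(x)$. By Corollary \ref{cor:records}, we only need to estimate $\re z_n-T_n$. Since $T_j=\log(1+T_{j+1}+2\pi|s_{j+1}|)$, we have $N_n\leq2\max(T_n,m)$, and so $M_n\leq C\max(T_n,m)$ by (\ref{eqn:growth}).

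If $T_n\geq2\log m$, then $N_{n+1}$ and $M_{n+1}$ are comparable to $e^{T_n}$, which is much larger than $M_n$. So $\re z_n=\log|z_{n+1}-\kappa|=T_n+O(1)$. If $T_n<2\log m$, then $M_{n+1}\leq Cm^2$, and (\ref{eqn:untrapped}) gives $|\re z_n|\leq Cn\log m$.
\end{proof}

We denote the inverse of the chart by $\Gamma:\Pi\to V_n$.

\begin{prop}[Steep Impressions]\label{prop:steep}
For each $t\geq\ts$, the set $\Imp(\s,t)$ is a single point, which belongs to no other impression. In particular, $G_{\s}$ lands, and $\overline{G_{\s}}$ is a simple arc tending to $\infty$.
\end{prop}
\begin{proof}
The map $\Gamma$ is univalent on $D(Z_n,h/2)$ and omits the parameter $-2$, which is trapped at time $0$. So $\log(\Gamma+2)$ varies by $O(\eps/h)$ on $D(Z_n,C\eps)$. By (\ref{eqn:gap}) and Lemma \ref{lem:chart}, the impression is a point. By the same lemma, every impression that contains this point has address $\s$. Now apply the last part of Theorem \ref{thm:growth}.
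\end{proof}

\begin{lem}[Stable Parameters]\label{lem:stable}
If $\kappa\notin\B$, then $M_j=O(\omega_j)$.
\end{lem}
\begin{proof}
Attracting parameters have bounded singular orbits. So we may assume that the component $U$ of $\C\setminus\B$ containing $\kappa$ has no attracting parameters. It has no parabolic or escaping ones either. If $y_j=O(\omega_j)$, the claim follows from Lemma \ref{lem:runaway}, with $B_j$ a large multiple of $\omega_j$.

Otherwise, as in (\ref{eqn:gap}), there is a sequence of $j$ along which $y_j/\omega_j$ and $(y_j-y_{j-1})/\eps_j(y_j)$ tend to $\infty$. By Lemma \ref{lem:persistence} and Corollary \ref{cor:records}, all impressions that meet $\partial U$ have one and the same steep address. So $\partial U$ lies in a simple arc tending to $\infty$. Such an arc does not separate the plane, so $U$ is dense in $\C$, which is absurd.
\end{proof}

\begin{lem}[Separation Lines]\label{lem:separation}
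There is a separation line that bounds a domain $U_n$ with $\overline{U_n}\subset V_n$, such that $U_n$ contains every impression whose address begins with $s_0\dots s_n$. The line has two parabolic parameters, at which $\Ek^{n+1}$ has a fixed point of multiplier $-1$. Between them it runs through a hyperbolic component $W_n$ of period $n+1$.
\end{lem}
\begin{proof}
Fix $k$ such that $2\pi k$ is within $\pi$ of $m+h/4$ or of $m-h/4$. For $w\in\Pi$, let $\beta^w$ be the curve $\beta_k$ of the parameter $\Gamma(w)$. It depends holomorphically on $w$. We consider the solutions $(\tau,w)$ of
\[ w=\beta^w(\tau),\qquad\re w\geq-h/4. \]
By Proposition \ref{prop:winding}(b), they satisfy $|\im w-2\pi k|\leq\eps$. Also, $w$ lies above $\beta^w$ near the top of $\Pi$ and below it near the bottom. So there is a solution with any given real part $\geq-h/4$.

At a solution, (b) shows that on $D(w,h/8)$ the function $w'\mapsto\beta^{w'}(\tau)$ omits a horizontal half-line at distance at most $3\eps$ from $w$. Its derivative at $w$ is therefore $O(\eps/h)$, and the solution continues uniquely as a function of $\tau$.

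We have $\re\beta^w(\tau)=\log|\phi(-u_\phi(\tau))|-\sum_{j<n}\re z_j$, and by (c) the sum is bounded below on $V_n$. So among solutions, $\tau$ is bounded away from $0$, and $w$ is bounded if $\tau$ is. Conversely, $\tau$ is bounded if $w$ is. Start at a solution whose $\tau$ exceeds that of all solutions on the line $\re w=-h/4$, and continue it in both directions. We obtain a simple arc from this line to $+\infty$.

Join the arcs for the two choices of $k$ by a segment on that line. By (c), (\ref{eqn:untrapped}) and (\ref{eqn:gap}), the corresponding parameters are trapped at time $n$. Lemma \ref{lem:trap} and the record at time $n$ show that their period is exactly $n+1$. The lemma also gives $|u_\phi(\tau)|=|z_{2n+1}-z_n|\leq1$ at the ends of the segment, so each arc passes through $\tau=e$. By Lemma \ref{lem:index}, the image of the whole curve under $\Gamma$ is a separation line. The image $U_n$ of the enclosed region contains the stated impressions, by Lemma \ref{lem:chart}.
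\end{proof}

\begin{cor}[Steep Fibers]\label{cor:fibers}
The landing point of $G_{\s}$ has a trivial fiber.
\end{cor}
\begin{proof}
A parameter in this fiber lies in every $V_n$. By Lemma \ref{lem:stable} it belongs to $\B$, and hence to some impression. The address of this impression is $\s$ by Lemma \ref{lem:chart}, so the parameter lies in $\overline{G_{\s}}$.
\end{proof}

\section{Escaping Parameters at Moderate Addresses}\label{sec:moderate}

If $\kappa\in\Imp(\s,t)$, then by (\ref{eqn:heights}) the address $\s$ is moderate if and only if $y_n=O(\omega_n)$. For moderate $\s$, (\ref{eqn:tstar}) gives $N_n(\s,\ts)=O(\omega_n)$. So by (\ref{eqn:potentials}) and (\ref{eqn:growth}),
\begin{equation}\label{eqn:endpoint}
t=\ts\iff M_n=O(\omega_n).
\end{equation}

\begin{prop}[Points on Rays]\label{prop:onray}
If $t>\ts$, then $\Imp(\s,t)=\{\G(\s,t)\}$, and this parameter belongs to no other impression.
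\end{prop}
\begin{proof}
By Proposition \ref{prop:steep}, we may assume that $\s$ is moderate. Let $x=(\s,t)$ and $\kappa\in\Imp(x)$. By (\ref{eqn:endpoint}) and Lemma \ref{lem:runaway}, $\kappa$ is escaping. Every point whose impression contains $\kappa$, including $\G^{-1}(\kappa)$, has a moderate address and is not an endpoint. By Theorem \ref{thm:growth}, it therefore suffices to show that $\kappa$ determines $\s$.

Let $C_2$ be a large absolute constant. For all large $n$, the point $x$ satisfies
\begin{equation}\label{eqn:dominant}
T_n>C_2(N_{n-1}+m_n+\omega_n).
\end{equation}
This is an open condition. It persists when the potential increases, because $\partial_tT_n\geq T_n\,\partial_tT_j$ for $j<n$. On the impression of any point satisfying (\ref{eqn:dominant}), Theorem \ref{thm:growth} gives $M_n\geq10(M_{n-1}+y_n+c\,\omega_n)$, and so $\re z_n>M_{n-1}$ by (\ref{eqn:untrapped}).

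Whenever $\re z_n>M_{n-1}$, the branch of $\Ek^{-n}$ from $z_n$ to $\kappa$ extends to $\{\re w>M_{n-1}\}$. Near $+\infty$ it equals $L_{a_0}\circ\dots\circ L_{a_{n-1}}$, for a word $a$ that is a locally constant function of the parameter.

Now let $x_k\to x$ and $\G(x_k)\to\kappa$. For large $k$, the word $a$ is defined, and hence constant, along the parameter ray from $\G(x_k)$ to $\infty$. At the far end it equals $s_0\dots s_{n-1}$, by (\ref{eqn:tail}) and (\ref{eqn:headstart}). So $s_0\dots s_{n-1}$ is the word associated to $\kappa$.
\end{proof}

Escaping endpoints may escape arbitrarily slowly, so Theorem \ref{thm:growth} cannot distinguish them from non-escaping ones. We need barriers at times when the orbit has no record.

\begin{prop}[Arcs near an Escaping Endpoint]\label{prop:slow}
Let $\s$ be moderate, $(\s,\ts)\in X$ and $\kappa_0:=\G(\s,\ts)$. Then the following holds for every sufficiently small closed disk $\Delta$ centered at $\kappa_0$. If arcs $\gamma_k\subset\Delta\cap\I$ converge in the Hausdorff metric to a set $\gamma\ni\kappa_0$, then $\gamma\subset G_{\s}\cup\{\kappa_0\}$.
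\end{prop}
\begin{proof}
Write $z_j^0:=z_j(\kappa_0)$. Since $\s$ is moderate, the supremum that defines $t^*_{\sigma^j(\s)}$ is attained, say at the entry $s_n$ with $n>j$. Then $t^*_{\sigma^n(\s)}\leq2\pi|s_n|$, so $T_n\leq2\pi|s_n|+1$. By symmetry, we may thus assume that $\im z_n^0\geq|z_n^0|/2$ for infinitely many $n$. In particular, $\s$ is unbounded.

\emph{Step 1: an inverse branch.} Let
\[ P_j:=\{w:\re w\geq\re z_j^0-1,\ |\im w-2\pi s_j|\leq\pi/2\}. \]
If $j$ is large and $|\kappa-\kappa_0|\leq1$, then $L_{s_j}$ maps the $10$-neighborhood of $P_{j+1}$ into the interior of $P_j$, and is $e^{-2}$-Lipschitz there. Choose $p$ so large that this and (\ref{eqn:tail}) hold for $j\geq p$, and that these $P_j$ lie in the half-plane of Proposition \ref{prop:dynrays}. We can also arrange that $|s_p|$ is large and exceeds all earlier $|s_j|$. Then
\[ P:=\{w:\re w\geq\re z_p^0-10,\ |\im w-2\pi s_p|\leq\pi\} \]
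contains none of $z_0^0,\dots,z_{p-1}^0$. So if $\Delta$ is small, then for all $\kappa\in\Delta$ the branch $L_{s_0}\circ\dots\circ L_{s_{p-1}}$ continues from $+\infty$ to a branch $\chi_\kappa$ on $P$. The ray from $z_p^0$ to $\infty$ lies in $P$, so $\chi_{\kappa_0}(z_p^0)=\kappa_0$. Shrinking $\Delta$, we have $\chi_\kappa(z_p)=\kappa$ on $\Delta$.

Let $n$ be large, with $y:=\im z_n^0\geq|z_n^0|/2$, and write
\[ \mathcal D(r):=\{\im w>r\}\cup\{\re w<-r\}. \]
On $\mathcal D(y/5)$, consider the branch of $\log(w-\kappa)+2\pi is_{n-1}$ with $\arg(w-\kappa)\in(0,3\pi/2)$. It takes values in the $10$-neighborhood of $P_{n-1}$. Following it by $L_{s_{n-2}},\dots,L_{s_p}$ and $\chi_\kappa$, we obtain a branch $\psi_\kappa$ of $\Ek^{-n}$ on $\mathcal D(y/5)$ that depends continuously on $\kappa\in\Delta$. The set
\[ \Omega:=\{\kappa\in\Delta:z_n\in\mathcal D(y/4),\ \psi_\kappa(z_n)=\kappa\} \]
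contains $\kappa_0$. It is open in $\Delta$, since $\Ek^n$ is locally injective. For $\kappa\in\Omega$ we have $z_n+\Lambda\subset\mathcal D(y/5)$, so the curves $\zeta_j$ and $\beta_k$ are defined.

\emph{Step 2: winding.} We claim that on $\Omega$,
\begin{equation}\label{eqn:slope}
|\im\beta_0(\tau)|\leq C_0+\max(0,-\re\beta_0(\tau)),
\end{equation}
where $C_0$ does not depend on $n$. Put $\delta_j:=\zeta_j(\tau)-z_j$. For $j<n$, let $\theta_j$ be the continuous argument of $\delta_j$ that tends to $0$ as $\tau\to\infty$. Thus $\beta_0=\log|\delta_0|+i\theta_0$.

The argument of $\delta_n=-u_\phi(\tau)$ has bounded oscillation. So does the argument of $(e^\delta-1)/\delta$ on the strip $|\im\delta|\leq3\pi/2$, which contains $\delta_{n-1}$. Hence $|\theta_{n-1}|\leq C$. For $p\leq j\leq n-2$, the number
\[ \delta_{j+1}/\delta_j=\int_0^1e^{z_j+v\delta_j}\,dv \]
has positive real part and modulus at least $e^2$. In particular, $|\theta_{j+1}-\theta_j|<\pi/2$.

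Fix $\tau$. Let $l\in[p,n-1]$ be minimal with $|\delta_l|\geq20$, or let $l=n-1$ if there is no such index. If $l<n-1$, then $\theta_l,\dots,\theta_{n-1}$ are all within $\pi/4$ of $\pi\Z$, since $|\im\delta_j|\leq3\pi/2$. They are then within $\pi/4$ of the same multiple of $\pi$. So $|\theta_l|\leq C$ in either case. As $l-p\leq1+\frac12\log^+(20/|\delta_p|)$, we obtain
\[ |\theta_p|\leq C+\log^+(1/|\delta_p|). \]
Finally, $(\chi_\kappa(w)-\kappa)/(w-z_p)$ is continuous and nonzero on $\Delta\times P$, and tends to $0$ with bounded argument as $w\to\infty$. So $|\delta_0/\delta_p|$ and $|\theta_0-\theta_p|$ are bounded independently of $n$. This proves (\ref{eqn:slope}).

\emph{Step 3: conclusion.} Let $\Omega'$ be the set of $\kappa\in\Omega\cap\I$ that have the same index at time $n$ as $\kappa_0$. By (\ref{eqn:index}) and (\ref{eqn:slope}), these parameters satisfy
\[ \im z_n\geq y-2C_0-4\pi-\max(0,-\re z_n). \]
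For large $n$ this implies $z_n\in\mathcal D(y/3)$. Hence $\Omega'$ is both open and closed in $\Delta\cap\I$, and it contains $\gamma_k$ for all large $k$.

Letting $n\to\infty$, we see that every $\kappa\in\gamma$ has $z_j\in P_j$ for all $j\geq p$. By Proposition \ref{prop:dynrays}, $z_p=\g^\kappa(\F^p(\s,t))$ for some $t\geq\ts$, and the ray from $z_p$ to $\infty$ lies in $P$. Applying $\chi_\kappa$ gives $\kappa=\g^\kappa(\s,t)$, so $\kappa=\G(\s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impressions}]
By Theorem \ref{thm:growth} and Propositions \ref{prop:steep} and \ref{prop:onray}, it remains to consider $x=(\s,\ts)$ with $\s$ moderate. Let $(\s^k,t_k)\to x$ and $\G(\s^k,t_k)\to\kappa_1$. By Proposition \ref{prop:onray}, we can choose $t_k'>\max(t_k,\ts)$ tending to $\ts$ so slowly that $\G(\s^k,t_k')-\G(\s,t_k')\to0$. A subsequence of the arcs $\G(\s^k,[t_k,t_k'])$ converges to a continuum in $\Imp(x)$. This continuum joins $\kappa_1$ to the accumulation set of $G_{\s}$, which is itself a continuum in $\Imp(x)$. So $\Imp(x)$ is connected.

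Now let $x\in X$ and $\kappa_0=\G(x)$. If $\kappa_1\neq\kappa_0$, then these arcs have subarcs in a small disk $\Delta$ that join points tending to $\kappa_0$ with $\partial\Delta$. By Proposition \ref{prop:slow}, $\Imp(x)$ then meets $G_{\s}$, which contradicts Proposition \ref{prop:onray}. Hence $\Imp(x)=\{\kappa_0\}$.

Finally, suppose that $x_k\to x'$ and $\G(x_k)\to\kappa_0$. Follow the parameter ray from $\G(x_k)$ towards $\infty$ until it first meets $\partial\Delta$. By Proposition \ref{prop:slow}, a subsequence of these exit points converges to a point of $G_{\s}$. By Proposition \ref{prop:onray} and (\ref{eqn:growth}), their addresses converge to $\s$. So $x'$ has address $\s$, and $x'=x$ by Theorem \ref{thm:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homeo}]
Let $x,x_k\in X$. If $x_k\to x$, then $(\G(x_k))$ is bounded, and its only limit point is $\G(x)$ by Theorem \ref{thm:impressions}. If $\G(x_k)\to\G(x)$, then $(x_k)$ is relatively compact in $\Xb$. Each of its limit points has $\G(x)$ in its impression, and so equals $x$.
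\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
By Lemma \ref{lem:stable}, $\kappa$ belongs to some impression $\Imp(\s,t)$. If $t>\ts$, then $\kappa\in G_{\s}$. Otherwise $\s$ is steep by (\ref{eqn:endpoint}), and Proposition \ref{prop:steep} and Corollary \ref{cor:fibers} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equivalence}]
Suppose that all fibers are trivial, and let $x=(\s,\ts)\in\Xb\setminus X$. By Theorem \ref{thm:impressions}, $\Imp(x)$ meets no parameter ray. Given a separation line, let $U$ be the side that contains $G_{\s}$. If $x_k\to x$, then the rays through $\G(x_k)$ pass close to $\G(\s,\ts+1)$, so they eventually lie in $U$. Thus $\Imp(x)\subset\overline U$. It follows that $\Imp(x)$ lies in one fiber, and so is a point. By Theorem \ref{thm:growth}, $x\mapsto\Imp(x)$ is then a continuous surjection $\Xb\to\B$.

Conversely, suppose that such an extension exists. Then every point of $\B$ lies on a parameter ray or is the landing point of one. By \cite[Theorem 11]{RS2}, this is equivalent to the triviality of all fibers.
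\end{proof}

\section{Escaping Set Rigidity}\label{sec:escrigidity}

To return to the dynamical plane, we use the standard description of wakes.

\begin{prop}[Wakes {\cite[Section 4]{R2}, \cite{RS3}}]\label{prop:wakes}
Let $W$ be a hyperbolic component of period $q>1$. Two periodic parameter rays land at a parabolic parameter of ray period $q$ on $\partial W$, the root of $W$, and separate $W$ from the component of period one. The side containing $W$ is called its wake. For every non-escaping $\kappa$ in the wake, the dynamic rays at these two addresses land together, and $\kappa$ lies on the side that contains the rays with addresses between them.\qedd
\end{prop}

\begin{lem}[Addresses near the Singular Value]\label{lem:near}
Suppose that $\s$ is steep and $G_{\s}$ lands at $\kappa\notin\I$. If escaping points of $\Ek$ converge to $\kappa$, then the addresses of their rays converge to $\s$.
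\end{lem}
\begin{proof}
We use the sets $U_n$ and $W_n$ of Lemma \ref{lem:separation}. The ray periods of the parabolic parameters on $\partial U_n$ do not divide $n+1$, so the root of $W_n$ is not among them. Hence the boundary of the wake of $W_n$ is disjoint from $\partial U_n$. It cannot lie in $U_n$, because the connected set $\C\setminus U_n$ meets both $W_n$ and the component of period one. As $U_n$ meets $W_n$, it follows that $U_n$, and with it $\kappa$, lies in the wake.

Let $n'$ be a much later member of the sequence. By Lemmas \ref{lem:chart} and \ref{lem:separation}, the parabolic parameters on $\partial U_{n'}$ lie in $U_n$, so $W_{n'}$ meets $U_n$. Comparing periods, we see that neither $W_{n'}$ nor its root meets $\partial U_n$. So the two rays bounding its wake lie in $U_n$, and their addresses begin with $s_0\dots s_{n-1}$. By Proposition \ref{prop:wakes}, so do the addresses of all dynamic rays that pass sufficiently close to $\kappa$.
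\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escrigidity}]
A parameter is escaping exactly if $\Ek:I(\Ek)\to I(\Ek)$ is not surjective. So both parameters are escaping or neither is, and the first case is covered by \cite[Corollary 8.7]{R1}. In the second case, by \cite[Corollary 8.4]{R1} we can translate $\kappa_2$ by an element of $2\pi i\Z$ so that $\Phi:=\g^{\kappa_2}\circ(\g^{\kappa_1})^{-1}$ is a conjugacy. It commutes with translation by $2\pi i$. We prove two properties of $\Phi$, which hold equally for $\Phi^{-1}$.

First, $\Phi$ is bounded on bounded sets, and $\Phi(w)\to\kappa_2$ as $w\to\kappa_1$. As in \cite[Section 2]{R1}, take a neighborhood of some escaping point on which $\Phi$ is bounded. Every compact set $K\not\ni\kappa_1$ is covered by a forward image of this neighborhood. So $\Phi$ maps $K\cap I(E_{\kappa_1})$ into a compact set that does not contain $\kappa_2$. By translation, $\Phi$ is also bounded near $\kappa_1$. The same statement for $\Phi^{-1}$ now gives the limit.

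Second, $|\Phi(w)|\leq\exp(|w|^{1/3})$ for large $|w|$. Suppose that this fails along a sequence $w_k\to\infty$, and let $A$ be large in terms of $\kappa_1$ and $\kappa_2$. Take successive preimages of $w_k$ in $\{|\im z|\leq\pi\}$ until, after $p_k\to\infty$ steps, we first reach a point $v_k$ with $r_k:=\re v_k\in[A,2e^A]$. We may assume that $v_k\to v$. The orbit of $v$ stays in $\{\re z\geq A,\ |\im z|\leq\pi\}$, so $v$ escapes, and $|\Phi(v)-v|<12$ by Proposition \ref{prop:dynrays}. By continuity, $|\Phi(v_k)|\leq r_k+16$ for large $k$. Iterating, we get
\[ |\Phi(w_k)|\leq\exp^{p_k}(r_k+17)\quad\text{and}\quad|w_k|\geq\exp^{p_k}(r_k-1). \]
For large $A$, this contradicts the choice of $w_k$.

The singular orbit of $E_{\kappa_1}$ is unbounded, so $\kappa_1$ lies in the Julia set and is a limit of escaping points $w_k$. Then $\Phi(w_k)\to\kappa_2$. Applying both properties of $\Phi^{-1}$ to the iterates of these points, we find a constant $K_0$ with
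\[ |z_n(\kappa_1)|\leq K_0+\exp\bigl(|z_n(\kappa_2)|^{1/3}\bigr)\qquad\text{for all }n. \]
So neither singular orbit is $O(\omega_n)$. By the proof of Theorem \ref{thm:rigidity}, both parameters are landing points of rays with steep addresses. The points $w_k$ and $\Phi(w_k)$ lie on rays with the same address, so these two steep addresses agree by Lemma \ref{lem:near}. Hence $\kappa_1=\kappa_2$.
\end{proof}

\section{Further Questions}

By Theorem \ref{thm:impressions}, what remains of the pinched Cantor bouquet problem is the following.

\begin{question}[Moderate Endpoints]
Let $\s$ be moderate and $(\s,\ts)\notin X$. Is the continuum $\Imp(\s,\ts)$ a point?
\end{question}

This case includes all bounded addresses, and with them combinatorics analogous to those for which local connectivity of the Mandelbrot set is unknown. Our method uses one record at a time, and needs a gap that is large compared to $n\log n$. It seems likely that much smaller gaps will require ideas from renormalization theory. The situation for the dynamical plane may be more accessible.

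\begin{question}[Conjugacies and Impressions]
Suppose that $\kappa_1\in\B\setminus\I$ lies in the Julia set of $E_{\kappa_1}$, and that $\g^{\kappa_2}\circ(\g^{\kappa_1})^{-1}$ is a homeomorphism. Must $\kappa_1$ and $\kappa_2$ belong to a common impression?
\end{question}

A positive answer would lower the growth assumption of Theorem \ref{thm:escrigidity} to that of Theorem \ref{thm:rigidity}.

\begin{thebibliography}{RRRS}

\bibitem[BR]{BR} I.~N. Baker and P.~J. Rippon, \emph{Iteration of exponential functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 49--77.

\bibitem[B1]{B1} A.~M. Benini, \emph{Triviality of fibers for Misiurewicz parameters in the exponential family}, Conform. Geom. Dyn. \textbf{15} (2011).

\bibitem[B2]{B2} A.~M. Benini, \emph{Expansivity properties and rigidity for non-recurrent exponential maps}, Nonlinearity \textbf{28} (2015).

\bibitem[Bo]{Bo} K. Bogdanov, \emph{Infinite-dimensional Thurston theory and transcendental dynamics I: infinite-legged spiders}, Fund. Math. (2023).

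\bibitem[DH]{DH} A. Douady and J.~H. Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Pr\'epublications math\'ematiques d'Orsay (1984/1985).

\bibitem[FRS]{FRS} M. F\"orster, L. Rempe and D. Schleicher, \emph{Classification of escaping exponential maps}, Proc. Amer. Math. Soc. \textbf{136} (2008), 651--663.

\bibitem[FS]{FS} M. F\"orster and D. Schleicher, \emph{Parameter rays in the space of exponential maps}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 515--544.

\bibitem[R1]{R1} L. Rempe, \emph{Topological dynamics of exponential maps on their escaping sets}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1939--1975; arXiv:math/0309107.

\bibitem[R2]{R2} L. Rempe, \emph{A landing theorem for periodic rays of exponential maps}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2639--2648.

\bibitem[RS1]{RS1} L. Rempe and D. Schleicher, \emph{Bifurcations in the space of exponential maps}, Invent. Math. \textbf{175} (2009), 103--135.

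\bibitem[RS2]{RS2} L. Rempe and D. Schleicher, \emph{Bifurcation loci of exponential maps and quadratic polynomials: local connectivity, triviality of fibers, and density of hyperbolicity}, Fields Inst. Commun. \textbf{53} (2008), 177--196; arXiv:0805.1658.

\bibitem[RS3]{RS3} L. Rempe and D. Schleicher, \emph{Combinatorics of bifurcations in exponential parameter space}, London Math. Soc. Lecture Note Ser. \textbf{348} (2008), 317--370.

\bibitem[RRRS]{RRRS} G. Rottenfu{\ss}er, J. R\"uckert, L. Rempe and D. Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. (2) \textbf{173} (2011), 77--125.

\bibitem[S]{S} D. Schleicher, \emph{Attracting dynamics of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 3--34.

\bibitem[SZ]{SZ} D. Schleicher and J. Zimmer, \emph{Periodic points and dynamic rays of exponential maps}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 327--354.

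\end{thebibliography}

\end{document}
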